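\documentclass[12pt, a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[hmargin=2.3cm,vmargin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Vector-valued Sobolev spaces via operators on $L^1$]
{Vector-valued Sobolev spaces and the Radon-Nikod\'ym property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\mathbb{R}^N$ be a nonempty open set, $V$ a Banach space and
$1\leq p<\infty$. Caama\~no, Jaramillo, Prieto and Ruiz de Alarc\'on proved that
the Sobolev space $W^{1,p}(\Omega,V)$ equals the Sobolev-Reshetnyak space
$R^{1,p}(\Omega,V)$ exactly when $V$ has the Radon-Nikod\'ym property. We give a
short, self-contained proof, in which weak derivatives are obtained by
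representing an operator on $L^1(\Omega)$. No Sobolev function has to be
restricted to lines or curves.
\end{abstract}

\maketitle

\section*{Introduction}

There are two natural ways to define Sobolev functions from an open set
$\Omega\subset\mathbb{R}^N$ into a Banach space $V$. One can ask for weak partial
derivatives in the Bochner space $L^p(\Omega,V)$, which leads to
$W^{1,p}(\Omega,V)$. Or, following Reshetnyak \cite{Reshetnyak}, one can ask that
the scalar functions $\langle v^*,f\rangle$, for $\|v^*\|\leq 1$, be Sobolev
functions whose gradients have a common majorant $g\in L^p(\Omega)$. This leads
to $R^{1,p}(\Omega,V)$.

Caama\~no, Jaramillo, Prieto and Ruiz de Alarc\'on showed in Theorem 4.6 of
\cite{CJPR} that the two spaces agree if and only if $V$ has the Radon-Nikod\'ym
property. Their proof uses the $p$-modulus of curve families. At about the same
time Evseev (see Section 3.1 of \cite{Evseev}) gave a shorter proof, valid also
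for Banach function spaces, which follows Haj{\l}asz and Tyson \cite{H-T} and
uses only segments parallel to the axes. In both proofs the main work is to
construct a representative of $f\in R^{1,p}(\Omega,V)$ that is absolutely
continuous on almost every such segment. One selects countably many norming
functionals, takes a good representative of each of the resulting scalar
functions, and redefines $f$ on the exceptional set by limits along curves or
segments. The new function is then differentiated on each line, and the
derivatives are assembled by Fubini's theorem. The later work of Creutz and
Evseev \cite{C-E1,C-E2} on weak$^*$ derivatives rests on the same construction.
For $p>1$ one could appeal instead to the difference quotient criterion (Theorem
2.2 of \cite{A-K}, Proposition 2.5.7 of \cite{HNVW}), which Arendt and Kreuter
deduce from the theorem that $V$-valued $L^p$ spaces inherit the Radon-Nikod\'ym
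property. That criterion fails for $p=1$, even for scalar functions.

The aim of this note is to show that the whole construction can be replaced by
the inequality
\begin{equation}\label{key}
\left\|\int_\Omega \partial_i\varphi\, f\right\|\leq\int_\Omega|\varphi|\,g,
\qquad \varphi\in C_0^\infty(\Omega),
\end{equation}
which is immediate from the definition of $R^{1,p}(\Omega,V)$. It says that
$\varphi g\mapsto-\int_\Omega\partial_i\varphi\,f$ defines a contraction from
$L^1(\Omega)$ to $V$. If $V$ has the Radon-Nikod\'ym property, this contraction is
integration against a function $k$ with $\|k\|\leq1$, and then $gk$ is the weak
derivative $\partial_if$. The argument is the same for all $p$, including $p=1$.
It needs no norming sequence, no choice of representative and no theorem on
absolute continuity on lines.

The ingredients are classical, and only their use for this theorem is, as far as
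we know, new. Obtaining a weak derivative from a representation theorem is the
usual method for scalar functions (see Proposition 9.3 of \cite{Brezis}).
Representability of operators on $L^1$ is a standard form of the Radon-Nikod\'ym
property (see Chapter III of \cite{D-U} and Chapter 5 of \cite{B-L}). Since
\cite{CJPR} defines the property through Lipschitz curves, we prove
representability directly from that definition, so that no equivalence between
forms of the property is quoted. For the converse implication we use the same
function $x\mapsto h(x_1)$ as \cite{A-K}, \cite{CJPR} and \cite{Evseev}, and
conclude by averaging over cubes.

Section 1 lists what we use about the Bochner integral, and Section 2 contains
the representation lemma. In Section 3 we define $W^{1,p}(\Omega,V)$ and carry
out the averaging argument. In Section 4 we define $R^{1,p}(\Omega,V)$ and prove
the characterization, Theorem \ref{main}.

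\section{The Bochner integral}

Throughout, $V$ is a real Banach space, $\Omega\subset\mathbb{R}^N$ is open and
nonempty, and $1\leq p<\infty$. Integrals are taken with respect to Lebesgue
measure $\mathcal{L}^N$. A $V$-valued function is \emph{measurable} if it is an
almost everywhere limit of measurable simple functions; this class is closed
under almost everywhere limits of sequences. We write $u\in L^p(\Omega,V)$ when
$u$ is measurable and $\|u\|\in L^p(\Omega)$. The Bochner integral of
$u\in L^1(\Omega,V)$ satisfies $\|\int u\|\leq\int\|u\|$ and
$\langle v^*,\int u\rangle=\int\langle v^*,u\rangle$ for all $v^*\in V^*$. By the
Hahn-Banach theorem, an identity between Bochner integrals can therefore be
checked one functional at a time.

For $x\in\mathbb{R}^N$ and a real number $r\neq0$ of either sign, let $Q(x,r)$ be
the cube $x+r[0,1]^N$. The only further result on vector-valued functions that we
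use is Lebesgue's differentiation theorem, which holds in every Banach space (see
Section 2.3 of \cite{HNVW}).

\begin{theorem}[Lebesgue]\label{lebesgue}
If $u:\Omega\to V$ is locally Bochner integrable, then
$$
\lim_{r\to0}\frac{1}{|r|^N}\int_{Q(x,r)}u=u(x)
\qquad\text{for almost every }x\in\Omega.
$$
\end{theorem}

\section{Representation of operators on $L^1$}

As in \cite{CJPR}, we say that $V$ has the \emph{Radon-Nikod\'ym property} when
all Lipschitz curves $h:[a,b]\to V$ are differentiable almost everywhere. In that
case $h'$ is bounded by the Lipschitz constant of $h$, and it is measurable, being
a limit of continuous difference quotients. The scalar fundamental theorem of
calculus, applied to each $\langle v^*,h\rangle$, then gives
\begin{equation}\label{ftc}
h(b)-h(a)=\int_a^b h'.
\end{equation}

The following lemma is well known. We prove it by the classical device of
interlacing digits, which reduces $\mathbb{R}^N$ to $\mathbb{R}$.

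\begin{lemma}\label{representation}
Suppose that $V$ has the Radon-Nikod\'ym property, and let $S:L^1(\Omega)\to V$
be a linear operator with $\|S\|\leq1$. Then there is a measurable function
$k:\Omega\to V$, with $\|k\|\leq1$ almost everywhere, such that
$S\psi=\int_\Omega\psi\,k$ for all $\psi\in L^1(\Omega)$.
\end{lemma}

\begin{proof}
Composing $S$ with the restriction map $L^1(\mathbb{R}^N)\to L^1(\Omega)$, we may
assume that $\Omega=\mathbb{R}^N$. Expand $x\in\mathbb{R}^N$ in binary as
$x=m+\sum_{j\geq1}2^{-j}d_j$, with $m\in\mathbb{Z}^N$ and $d_j\in\{0,1\}^N$,
so that no coordinate ends in an infinite string of ones. Fix a bijection
$\nu:\mathbb{Z}^N\to\mathbb{Z}$, let $[d]\in\{0,\dots,2^N-1\}$ be the integer with
binary digits $d$, and put
$$
\tau(x)=\nu(m)+\sum_{j\geq1}2^{-jN}[d_j].
$$
The digits $[d_j]$ are not eventually equal to $2^N-1$. So, for $n\geq0$, to
prescribe $m,d_1,\dots,d_n$ is the same as to place $\tau(x)$ in a given interval
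$2^{-nN}[l,l+1)$ with $l\in\mathbb{Z}$. It is also the same as to place $x$ in a
given dyadic cube $2^{-n}(z+[0,1)^N)$ with $z\in\mathbb{Z}^N$. Thus
$J\mapsto\tau^{-1}(J)$ is a bijection from these intervals onto these cubes, and
it preserves measure. Every open subset of $\mathbb{R}$ is a countable disjoint
union of such intervals, so $\tau$ is a Borel map which carries $\mathcal{L}^N$
to $\mathcal{L}^1$.

Define $h:\mathbb{R}\to V$ by
$h(t)=S(\chi_{\{0\leq\tau<t\}}-\chi_{\{t\leq\tau<0\}})$. For $a<b$ we have
$h(b)-h(a)=S\chi_{\{a\leq\tau<b\}}$, so $h$ is $1$-Lipschitz. As $\tau$ preserves
measure, $k=h'\circ\tau$ is defined almost everywhere, is measurable, and
satisfies $\|k\|\leq1$. For each dyadic cube $Q=\{a\leq\tau<b\}$ as above,
\eqref{ftc} gives
$$
S\chi_Q=h(b)-h(a)=\int_a^b h'=\int_Q k.
$$
The functions $\chi_Q$ span a dense subspace of $L^1(\mathbb{R}^N)$, so the
bounded operators $S$ and $\psi\mapsto\int\psi\,k$ are equal.
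\end{proof}

\section{The Sobolev space $W^{1,p}(\Omega,V)$}

We write $C_0^\infty(\Omega)$ for the smooth real functions with compact support
in $\Omega$.

\begin{definition}
A function $f\in L^p(\Omega,V)$ belongs to $W^{1,p}(\Omega,V)$ if for each
$i\in\{1,\dots,N\}$ there is a function $\partial_if\in L^p(\Omega,V)$, its
\emph{$i$-th weak derivative}, such that
$$
\int_\Omega\partial_i\varphi\,f=-\int_\Omega\varphi\,\partial_if
\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
$$
We set $|\nabla f|=(\sum_i\|\partial_if\|^2)^{1/2}$ and
$W^{1,p}(\Omega)=W^{1,p}(\Omega,\mathbb{R})$.
\end{definition}

Applying $v^*\in V^*$ to the defining identity shows that
$\langle v^*,f\rangle\in W^{1,p}(\Omega)$, with
\begin{equation}\label{commute}
\partial_i\langle v^*,f\rangle=\langle v^*,\partial_if\rangle.
\end{equation}
We also use the elementary fact that the classical partial derivatives of a real
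Lipschitz function, which exist almost everywhere, are its weak derivatives.

\begin{lemma}\label{average}
Let $Q=(a_1,b_1)\times\dots\times(a_N,b_N)\subset\Omega$ be a nonempty box and let
$h:[a_1,b_1]\to V$ be Lipschitz. If some $f\in W^{1,p}(\Omega,V)$ satisfies
$f(x)=h(x_1)$ on $Q$, then $h$ is differentiable almost everywhere.
\end{lemma}

\begin{proof}
Whenever $Q(x,r)\subset Q$, we have
$$
\frac{h(x_1+r)-h(x_1)}{r}=\frac{1}{|r|^N}\int_{Q(x,r)}\partial_1f.
$$
Indeed, for each $v^*\in V^*$, \eqref{commute} gives
$\langle v^*,\partial_1f(y)\rangle=\langle v^*,h\rangle'(y_1)$ for almost every
$y\in Q$, and it suffices to integrate this over $Q(x,r)$. By Theorem
\ref{lebesgue}, the right-hand side converges as $r\to0$ for almost every
$x\in Q$. Hence $h'(x_1)$ exists for almost every $x\in Q$ and so, by Fubini's
theorem, for almost every $x_1\in(a_1,b_1)$.
\end{proof}

\section{The Sobolev-Reshetnyak space $R^{1,p}(\Omega,V)$}

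We use the definition adopted in \cite{H-T} and \cite{CJPR}.

\begin{definition}
A function $f\in L^p(\Omega,V)$ belongs to $R^{1,p}(\Omega,V)$ if there is a
nonnegative $g\in L^p(\Omega)$ such that, for each $v^*\in V^*$ with
$\|v^*\|\leq1$,
$$
\langle v^*,f\rangle\in W^{1,p}(\Omega)
\qquad\text{and}\qquad
|\nabla\langle v^*,f\rangle|\leq g\quad\text{almost everywhere}.
$$
The exceptional set may depend on $v^*$. The set of all such $g$ is denoted by
$\mathcal{R}(f)$.
\end{definition}

\begin{theorem}[\cite{CJPR}]\label{main}
Let $\Omega\subset\mathbb{R}^N$ be a nonempty open set, $V$ a Banach space and
$1\leq p<\infty$. The spaces $W^{1,p}(\Omega,V)$ and $R^{1,p}(\Omega,V)$ coincide
if and only if $V$ has the Radon-Nikod\'ym property.
\end{theorem}

\begin{proof}
If $f\in W^{1,p}(\Omega,V)$, then $|\nabla f|\in\mathcal{R}(f)$ by
\eqref{commute}. Hence $W^{1,p}(\Omega,V)\subset R^{1,p}(\Omega,V)$ for every $V$.

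Assume that $V$ has the Radon-Nikod\'ym property. Take $f\in R^{1,p}(\Omega,V)$,
$g\in\mathcal{R}(f)$ and $i\in\{1,\dots,N\}$. After adding $e^{-|x|^2}$ to $g$, we
may assume that $g>0$. For $\varphi\in C_0^\infty(\Omega)$ we have
$$
\left\|\int_\Omega\partial_i\varphi\,f\right\|
=\sup_{\|v^*\|\leq1}\left|\int_\Omega\partial_i\varphi\,\langle v^*,f\rangle\right|
=\sup_{\|v^*\|\leq1}\left|\int_\Omega\varphi\,\partial_i\langle v^*,f\rangle\right|
\leq\int_\Omega|\varphi|\,g,
$$
which is \eqref{key}. So $S(\varphi g)=-\int_\Omega\partial_i\varphi\,f$ defines a
linear operator of norm at most $1$ on the subspace
$\{\varphi g:\varphi\in C_0^\infty(\Omega)\}$ of $L^1(\Omega)$. This subspace is
dense: if $w\in L^\infty(\Omega)$ annihilates it, then the locally integrable
function $wg$ vanishes as a distribution, so $w=0$ almost everywhere. Thus $S$
extends to $L^1(\Omega)$ with norm at most $1$, and Lemma \ref{representation}
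provides a measurable $k$ with $\|k\|\leq1$ and
$$
-\int_\Omega\partial_i\varphi\,f=\int_\Omega\varphi\,g\,k
\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
$$
Since $gk\in L^p(\Omega,V)$, this says that $\partial_if=gk$. Therefore
$f\in W^{1,p}(\Omega,V)$.

Conversely, assume that the two spaces coincide, and let $h$ be a Lipschitz curve
in $V$. Choose a box $Q$ as in Lemma \ref{average} whose closure lies in $\Omega$,
and $\eta\in C_0^\infty(\Omega)$ with $\eta=1$ on $Q$. After an affine change of
parameter, $h$ is defined on $[a_1,b_1]$; extend it continuously to $\mathbb{R}$
by a constant on each side. The function $f(x)=\eta(x)h(x_1)$ is $L$-Lipschitz for
some $L$ and vanishes outside the compact set $K=\operatorname{supp}\eta$. The
same is true of $\langle v^*,f\rangle$ when $\|v^*\|\leq1$, so
$L\chi_K\in\mathcal{R}(f)$. Hence $f\in R^{1,p}(\Omega,V)=W^{1,p}(\Omega,V)$, and
$h$ is differentiable almost everywhere by Lemma \ref{average}.
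\end{proof}

\begin{remark}
The comparison of norms in Theorem 4.3 of \cite{CJPR} was not needed above, but it
also follows without curves. Let $V$ be arbitrary, $f\in W^{1,p}(\Omega,V)$ and
$g\in\mathcal{R}(f)$. Integrating \eqref{commute} and taking the supremum over
$\|v^*\|\leq1$, we get $\|\int_Q\partial_if\|\leq\int_Q g$ for every closed cube
$Q\subset\Omega$. By Theorem \ref{lebesgue}, $\|\partial_if\|\leq g$ almost
everywhere. Since also $|\nabla f|\in\mathcal{R}(f)$, the norms
$\|f\|_{W^{1,p}}=\|f\|_p+\|\,|\nabla f|\,\|_p$ and
$\|f\|_{R^{1,p}}=\|f\|_p+\inf_{g\in\mathcal{R}(f)}\|g\|_p$ satisfy
$$
\|f\|_{R^{1,p}}\leq\|f\|_{W^{1,p}}\leq\sqrt{N}\,\|f\|_{R^{1,p}}.
$$
\end{remark}

\end{document}
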